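\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem,combelow}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\normalfont(\alph*)},itemsep=0em}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\swapnumbers
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{mainq}{Main question}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathscr H}
\newcommand{\FF}{\mathbf F}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
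\newcommand{\w}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wn}[1]{{|\!|\!|#1|\!|\!|}}

\begin{document}

\title{\textbf{Weak continuity and Hardy space integrability\\ under constraints of arbitrary rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guerra and Rai\cb{t}\u{a} proved that, for constant rank operators with spanning wave cone, a nonlinear quantity is weakly continuous exactly when it has Hardy space integrability. We show that below the natural exponent this equivalence holds without any rank condition, in every dimension. The reason is that weak continuity improves itself in this range. At the natural exponent we characterize weak continuity by a sublogarithmic Hardy estimate. For constant rank operators we determine the exact range of exponents and the exact set of degrees that null Lagrangians can have.
\end{abstract}

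\section{Introduction}

Consider a homogeneous operator of order $l\geq1$ on $\R^n$, $n\geq 2$,
$$\A=\sum_{|\alpha|=l}A_\alpha\partial^\alpha,\qquad A_\alpha\in\mathrm{Lin}(\V,\mathbb W),$$
where $\V,\mathbb W$ are Euclidean spaces. Let $F\colon\V\to\R$ be continuous, not identically zero, and positively homogeneous of degree $s>1$. If $v\in L^p$ then $F(v)\in L^{p/s}$, and for $p\leq s$ a constraint on $\A v$ may improve this in two ways.

\begin{mainq}
Are the following two properties of $F$ the same?
\begin{itemize}[itemsep=0pt]
\item \textbf{Compensated compactness}: $v\mapsto F(v)$ is continuous along constrained sequences that converge weakly in $L^p$.
\item \textbf{Compensated regularity}: for constrained fields in $L^p$, the quantity $F(v)$ is controlled in the Hardy space $\HH^{p/s}$.
\end{itemize}
For which exponents $p$ and degrees $s$ can they hold?
\end{mainq}

The question goes back to \textsc{Coifman}--\textsc{Lions}--\textsc{Meyer}--\textsc{Semmes} \cite{CLMS}, who found Hardy space bounds for the classical quantities of \textsc{Murat} and \textsc{Tartar} \cite{Murat,Tartar}; see also \cite{Lindberg}. Throughout the paper we assume that the wave cone spans:
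\begin{equation}\label{eq:span}
\operatorname{span}\Lambda=\V,\qquad\text{where }\Lambda\equiv\bigcup_{\xi\neq0}\ker\A(\xi).
\end{equation}
Suppose for a moment that $\A$ also has \textbf{constant rank}, that is, $\operatorname{rank}\A(\xi)$ is the same for all $\xi\neq0$. Then \textsc{Guerra}--\textsc{Rai\cb{t}\u{a}} \cite[Theorem A]{GR} proved that the two properties agree at the natural exponent $p=s$. The functions that have them are the $\A$-quasiaffine functions, or \textbf{null Lagrangians}. They are polynomials, and
\begin{equation}\label{eq:GR}
s\leq\min\{n,\dim\V\},\qquad \|F(v)\|_{\HH^1}\leq C\|v\|_{L^s}^s\quad\text{if }\A v=0.
\end{equation}
Still under constant rank, \textsc{Guerra}--\textsc{Rai\cb{t}\u{a}}--\textsc{Schrecker} \cite[\S1.2]{GRS} showed that null Lagrangians have both properties for $\frac{ns}{n+1}<p\leq s$, even if $\A v$ is only controlled in a suitable space $W^{-l,r}$. Without constant rank, quadratic forms were treated at $p=2$ by \textsc{Tartar} \cite{Tartar} and by \textsc{Li}--\textsc{McIntosh}--\textsc{Zhang}--\textsc{Wu} \cite{LMZW}.

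In these works each of the two properties is derived from an algebraic condition on $F$. We instead derive them from one another, and this requires no information on the rank. As in \cite{GRS}, we measure $v$ in $L^p$ and $\A v$ in $W^{-l,r}$. We take
\begin{equation}\label{eq:exp}
1<p\leq s<r<\infty,\qquad \frac1p-\frac1r<\frac1n.
\end{equation}
The last inequality says that cutting off $v$ changes $\A v$ by a compact error. We write $h^q$ for the local Hardy space and $B_R$ for the ball of radius $R$ about the origin.

\begin{bigthm}[The equivalence for operators of arbitrary rank]\label{thm:A}
Assume \eqref{eq:span} and \eqref{eq:exp}, with $p<s$. The following are equivalent:
\begin{enumerate}
\item\label{it:W} for $v_j,v\in C^\infty(\R^n,\V)$,
$$\begin{rcases}v_j\w v&\text{in }L^p_\loc\\ \A v_j\to\A v&\text{in }W^{-l,r}_\loc\end{rcases}\quad\implies\quad F(v_j)\to F(v)\text{ in }\mathscr D'(\R^n);$$
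\item\label{it:H} $\|F(v)\|_{h^{p/s}}\leq C\big(\|v\|_{L^p}+\|\A v\|_{\dot W^{-l,r}}\big)^s$ for all $v\in C_c^\infty(B_1,\V)$;
\item\label{it:I} $\big|\int F(v)\dd x\big|\leq C\big(\|v\|_{L^p}+\|\A v\|_{\dot W^{-l,r}}\big)^s$ for all $v\in C_c^\infty(B_1,\V)$.
\end{enumerate}
If they hold, then $F$ is a polynomial, and there is $p_0<p$ such that, for every $q\in(p_0,\infty)$,
\begin{equation}\label{eq:global}
\|F(v)\|_{\HH^{q/s}(\R^n)}\leq C_q\|v\|^s_{L^q(\R^n)}\qquad\text{for all smooth }v\in L^q\text{ with }\A v=0.
\end{equation}
\end{bigthm}

The case $q=s$ of \eqref{eq:global} is the estimate in \eqref{eq:GR}. Note that \eqref{eq:global} also reaches exponents below the one at which weak continuity was assumed. The limit in \ref{it:W} need not be smooth if $F(v)$ is understood as a distribution, see Corollary~\ref{cor:W}.

In Proposition~\ref{prop:ex} we check \ref{it:I}, for suitable exponents, in three cases: null Lagrangians of constant rank operators, the products that arise in separate convexity, and quadratic forms vanishing on the wave cone of an arbitrary operator. In the last case Theorem~\ref{thm:A} extends the $\HH^1$ bound of \cite{LMZW} for fields in $L^2$ to Hardy exponents below one.

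At the natural exponent there is again an exact equivalence for all operators. Let $g^*_\loc$ be the smooth maximal function whose integral is $\|g\|_{h^1}$. With no constraint, the weak type maximal inequality bounds the integrals below by $O(\log\lambda)$. Weak continuity amounts to any improvement of this rate.

\begin{bigthm}[The natural exponent]\label{thm:B}
Assume \eqref{eq:span} and \eqref{eq:exp}, with $p=s$. Then \ref{it:W} holds if and only if
\begin{equation}\label{eq:log}
\sup_v\int_{\R^n}\min\{F(v)^*_\loc,\lambda\}\dd x=o(\log\lambda)\qquad\text{as }\lambda\to\infty,
\end{equation}
where $v$ ranges over the fields in $C_c^\infty(B_1,\V)$ with $\|v\|_{L^s}+\|\A v\|_{\dot W^{-l,r}}\leq1$. In particular, \ref{it:H} implies \ref{it:W}.
\end{bigthm}

We do not claim that \ref{it:W} implies \ref{it:H} when $p=s$. Nor do we give an algebraic test for these properties when the rank varies.

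\medskip

For constant rank operators the second half of the main question has a complete answer. Write $C^\infty_{c,\A}$ for the space of $\A$-free fields in $C_c^\infty(\R^n,\V)$. If $F$ is a polynomial, its \textbf{order of cancellation} is the largest integer $m\geq0$ such that
$$\int_{\R^n}x^\alpha F(v)\dd x=0\qquad\text{for all }v\in C^\infty_{c,\A}\text{ and }|\alpha|<m.$$
It is finite and can be computed from a symbol, see Lemma~\ref{lem:m}. By \cite[Theorem 6.1]{GR}, $F$ is a null Lagrangian exactly when $m\geq1$.

\begin{bigthm}[The whole range of exponents]\label{thm:C}
Let $\A$ have constant rank, assume \eqref{eq:span}, and let $F$ be a polynomial with order of cancellation $m$. For $0<p\leq s$ the following are equivalent:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item if $v_j,v\in C^\infty_{c,\A}$, $\sup_j\|v_j\|_{\HH^p}<\infty$ and $v_j\to v$ in $\mathscr D'$, then $F(v_j)\to F(v)$ in $\mathscr D'$;
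\item $F(v)\in\HH^{p/s}$ for all $v\in C^\infty_{c,\A}\cap\HH^p$;
\item $\|F(v)\|_{\HH^{p/s}}\leq C\|v\|^s_{\HH^p}$ for all $v\in C^\infty_{c,\A}\cap\HH^p$;
\item $p>p_*\equiv\frac{ns}{n+m}$.
\end{enumerate}
If $m\geq1$, then at $p=p_*$ the estimate in {\normalfont(iii)} holds with the weak Hardy space on the left.
\end{bigthm}

The Hardy space part of Theorem~\ref{thm:C} is essentially known. Vanishing moments govern such bounds for sums of products of singular integrals \cite{CG,Grafakos,Miyachi,GNNS}, and \cite{Grafakos} contains a weak type endpoint result. The role of higher order cancellation in weak continuity was seen by \textsc{Olver} \cite{Olver} for higher order gradients, and sharp exponents for determinants are in \cite{DM}. What Theorem~\ref{thm:C} adds is that the equivalence of \cite{GR} persists at every exponent, for every constant rank operator.

Finally, we replace the bound on the degree in \eqref{eq:GR} by the optimal one, which grows only like $\sqrt{2\dim\V}$.

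\begin{bigthm}[The optimal degree]\label{thm:D}
Let $s\geq2$ be an integer. There is a constant rank operator on $\R^n$ satisfying \eqref{eq:span}, with $\dim\V=d$ and with a homogeneous null Lagrangian of degree $s$, if and only if
$$s\leq n\qquad\text{and}\qquad d\geq\begin{cases}\frac{s(s+1)}2&\text{if }s=2\text{ or }s=n,\\[2pt] \frac{s(s+1)}2+1&\text{if }3\leq s<n.\end{cases}$$
Moreover:
\begin{itemize}[itemsep=0pt]
\item if $s\geq3$ and $d=\frac{s(s+1)}2$, then up to an isomorphism $\V=\R^{n\times n}_{\mathrm{sym}}$, $\ker\A(\xi)=\R\,\xi\otimes\xi$, and the null Lagrangian is a multiple of the determinant;
\item if the order of cancellation is $m$ and $\mu\equiv2\lceil m/2\rceil$, then $d\geq\binom{s+\mu-1}{\mu}$; equality is attained for every $s=n$ and every even $m\geq2$.
\end{itemize}
\end{bigthm}

Here the rank condition is essential, since Proposition~\ref{prop:ex}(b) includes an example with $s=n=d$.

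\subsection*{Outline}
Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:mod} we introduce a modulus that measures how far $F$ is from having zero integral on almost $\A$-free fields. In Section~\ref{sec:hardy} we show that for $p<s$ this modulus is either infinite or decays like a power, and we deduce Theorems~\ref{thm:A} and~\ref{thm:B}. Sections~\ref{sec:CR} and~\ref{sec:deg} contain the proofs of Theorems~\ref{thm:C} and~\ref{thm:D}.

\section{Preliminaries}\label{sec:pre}

Until the end of Section~\ref{sec:hardy} we assume \eqref{eq:exp}, unless we say otherwise. Constants may depend on $\A$, $F$ and the exponents. If $F$ is a polynomial, $\FF$ denotes the symmetric $s$-linear form with $\FF(z,\dots,z)=F(z)$. Thus $F(y)-F(z)$ is a sum of $s$ terms $\FF(y-z,\cdot,\dots,\cdot)$, whose other entries are $y$ or $z$. We write $\rho_t=t^{-n}\rho(\cdot/t)$ and $S_tv=\rho_t*v$, where $\rho$ is a standard even mollifier supported in $B_1$.

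\subsection{Negative Sobolev norms}

The norm of $g$ in $W^{-k,r}(B_R)$ is the supremum of $\langle g,\psi\rangle$ over $\psi\in C_c^\infty(B_R)$ with $\|\D^k\psi\|_{L^{r'}}\leq1$. Replacing $B_R$ by $\R^n$ gives the norm of $\dot W^{-k,r}$. For $t\leq1$, $S_t$ is a contraction from $W^{-k,r}(B_{R+1})$ to $W^{-k,r}(B_R)$. We abbreviate
$$[v]\equiv\|\A v\|_{\dot W^{-l,r}},\qquad \wn{v}_R\equiv\|v\|_{W^{-1,r}(B_R)}+\|\A v\|_{W^{-l,r}(B_R)}.$$
For test fields we have $[v(\cdot/\delta)]=\delta^{n/r}[v]$ and, by the Hahn--Banach theorem,
\begin{equation}\label{eq:f}
\A v=\sum_{|\alpha|=l}\partial^\alpha f_\alpha\qquad\text{for some $f=(f_\alpha)$ with }\|f\|_{L^r}\leq C[v].
\end{equation}

\begin{lemma}\label{lem:basic}
Let $v$ and $\psi$ be smooth on $\R^n$.
\begin{enumerate}
\item If $v$ is supported in $B_1$, then $|\int\langle\A v,\psi\rangle|\leq C[v]\,\|\D^l\psi\|_{L^{r'}(B_2)}$.
\item If $\eta\in C_c^\infty(B_1)$, then $[\eta v]\leq C\|\eta\|_{C^{l+1}}\wn{v}_1$.
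\item Let $1<q\leq r$ and $\gamma_q\equiv1-\frac nq+\frac nr>0$. Then $L^q(B_R)$ embeds compactly in $W^{-1,r}(B_R)$, and
$$\|v-S_tv\|_{W^{-1,r}(B_R)}\leq Ct^{\gamma_q}\|v\|_{L^q(B_{R+1})}\qquad\text{for }0<t\leq1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is a test field, then $\A u$ annihilates polynomials of degree less than $l$. By Poincar\'e's inequality we may therefore assume, in (a) and (b), that the function $\psi$ against which we test satisfies $\|\psi\|_{W^{l,r'}(B_2)}\leq C\|\D^l\psi\|_{L^{r'}(B_2)}$. Cutting $\psi$ off outside $B_1$ gives (a). For (b), write
$$\int\langle\A(\eta v),\psi\rangle=\int\langle\A v,\eta\psi\rangle+\int\langle v,\eta\A^*\psi-\A^*(\eta\psi)\rangle .$$
The commutator contains at most $l-1$ derivatives of $\psi$, so its norm in $W_0^{1,r'}(B_1)$ is at most $C\|\eta\|_{C^{l+1}}\|\psi\|_{W^{l,r'}(B_1)}$.

The compactness in (c) is dual to Rellich's theorem. Also $|\psi-S_t\psi|\leq C(|x|^{1-n}1_{B_t})*|\D\psi|$, so Young's inequality gives $\|\psi-S_t\psi\|_{L^{q'}}\leq Ct^{\gamma_q}\|\D\psi\|_{L^{r'}}$. The estimate follows by duality.
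\end{proof}

We set $\gamma\equiv\gamma_p$, which is positive by \eqref{eq:exp}.

\subsection{Hardy spaces}

Fix $0\leq\phi\in C_c^\infty(B_{1/2})$ with $\phi=1$ on $B_{1/4}$, and put
$$g^*\equiv\sup_{t>0}|\phi_t*g|,\qquad g^*_\loc\equiv\sup_{0<t\leq1}|\phi_t*g|.$$
Then $\|g\|_{\HH^q}\equiv\|g^*\|_{L^q}$ and $\|g\|_{h^q}\equiv\|g^*_\loc\|_{L^q}$, and the weak Hardy space is defined by $g^*\in L^{q,\infty}$. For $q>1$ we have $\HH^q=L^q$. We refer to \cite[Chapter III]{Stein} for these spaces.

If $g$ is supported in $B_\delta$ and $\delta\leq\frac18$, the choice $t=8\max\{\delta,|x|\}$ shows that
\begin{equation}\label{eq:lower}
g^*_\loc(x)\geq(8\max\{\delta,|x|\})^{-n}\Big|\int g\,\Big|\qquad\text{for }|x|\leq\tfrac18.
\end{equation}
Let $M$ be the Hardy--Littlewood maximal operator and $M_qg\equiv(M|g|^q)^{1/q}$. The strong and weak maximal inequalities give
\begin{equation}\label{eq:max}
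\|M_qg\|_{L^a}\leq C\|g\|_{L^a}\quad(a>q),\qquad\|M_qg\|_{L^a(B_2)}\leq C\|g\|_{L^q}\quad(a<q).
\end{equation}

\section{The modulus of quasiaffinity and weak continuity}\label{sec:mod}

Without constant rank there may be no $\A$-free test fields other than zero. We therefore work with fields that are almost $\A$-free.

\begin{defn}
The \textbf{modulus of quasiaffinity} of $F$ is the function $\omega\colon(0,\infty)\to[0,\infty]$,
$$\omega(\sigma)\equiv\sup\Big\{\Big|\int F(v)\dd x\Big|:v\in C_c^\infty(B_1,\V),\ \|v\|_{L^p}\leq1,\ [v]\leq\sigma\Big\}.$$
\end{defn}

It is non-decreasing, and $\omega(K\sigma)\leq K^s\omega(\sigma)$ for $K\geq1$.

In \cite[\S6]{GR} a potential operator is used to show that quasiaffinity at zero implies quasiaffinity everywhere. The next lemma is a quantitative form of this fact, in which plane waves replace the potential.

\begin{lemma}\label{lem:shift}
Let $z\in\V$ and $v\in C_c^\infty(B_1,\V)$ satisfy $|z|\leq1$, $\|v\|_{L^p}\leq1$ and $[v]\leq\sigma$. Then
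$$\Big|\int F(z+v)-F(z)\dd x\Big|\leq C\omega(\sigma).$$
If $\omega(0+)=0$, then $F$ is a polynomial.
\end{lemma}

\begin{proof}
For a continuous $G$ with $G(0)=0$, let $\omega_G(K)$ be the supremum of $|\int G(v)|$ over $v\in C_c^\infty(B_1,\V)$ with $\|v\|_{L^p}\leq K$ and $[v]\leq K\sigma$. Put $G_e\equiv G(e+\cdot)-G(e)$. We claim that
\begin{equation}\label{eq:step}
\omega_{G_e}(K)\leq C\omega_G(CK)\qquad\text{for }e\in\Lambda,\ |e|\leq K.
\end{equation}
By \eqref{eq:span}, $z$ is a sum of $\dim\V$ elements of $\Lambda$ of bounded length. Since $(G_e)_{e'}=G_{e+e'}$ and $\omega_F(K)=K^s\omega(\sigma)$, the claim implies the estimate.

Let $\A(\xi)e=0$ with $|\xi|=1$. Take a smooth $4$-periodic function $h$ with mean zero and $h=1$ on $[-1,1]$, and $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{3/4}$. Let $\Gamma$ be the lattice $4\mathbb Z^n$ in an orthonormal basis containing $\xi$. Given a competitor $v$ for $\omega_{G_e}(K)$ and $R\geq4$, set
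$$w_R(x)\equiv\eta(x)h(Rx\cdot\xi)e,\qquad v_R(x)\equiv\sum_{y\in\Gamma\cap B_{R/2}}v(Rx-y).$$
The number $N_R$ of summands is comparable to $R^n$. Their supports are disjoint, and $w_R=e$ on each of them. Hence
$$\int G(w_R+v_R)-\int G(w_R)=N_RR^{-n}\int G_e(v).$$
Both $v_R$ and $w_R$ have $L^p$ norm at most $CK$. The balls $y+B_2$, $y\in\Gamma$, are disjoint, so Lemma~\ref{lem:basic}(a), H\"older's inequality for sums and scaling give
$$[v_R]\leq C(N_RR^{-n})^{1/r}[v]\leq CK\sigma.$$
The field $h(Rx\cdot\xi)e$ is $\A$-free and tends weakly to zero in $L^p(B_1)$, so $[w_R]\to0$ by Lemma~\ref{lem:basic}(b),(c). Taking $R$ large proves \eqref{eq:step}.

Suppose now that $\omega(0+)=0$. Define $w_R$ as above, but with any smooth $1$-periodic $h$ of mean zero and any $\eta\in C_c^\infty(B_1)$. The estimate and homogeneity give, for all $z\in\V$ and $e\in\Lambda$,
$$0=\lim_{R\to\infty}\int F(z+w_R)-F(z)\dd x=\int_{B_1}\int_0^1F\big(z+\eta(x)h(t)e\big)-F(z)\dd t\dd x.$$
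Let $\eta\to1$ and let $h$ tend to a function with two values, boundedly and almost everywhere. We find that $F$ is affine along every line with direction in $\Lambda$. In a basis contained in $\Lambda$ it is separately affine, and hence a polynomial.
\end{proof}

For the rest of this section we assume that $\omega(0+)=0$, so that $s\geq2$ is an integer. All fields are smooth on $\R^n$ unless we say otherwise. Here and in Section~\ref{sec:hardy}, $\varphi$ denotes a function with
$$\varphi\in C_c^\infty(B_{1/2}),\qquad\|\varphi\|_{C^{l+1}}\leq1.$$

\begin{lemma}\label{lem:multi}
Let $1\leq j\leq s$, and suppose that $\|v_i\|_{L^p(B_1)}\leq1$ and $\wn{v_i}_1\leq\sigma$ for $i\leq j$. Then
$$\Big|\int\varphi\,\FF(v_1,\dots,v_j,w_{j+1},\dots,w_s)\dd x\Big|\leq C\omega(\sigma)\prod_{i>j}\|w_i\|_{C^{l+1}(B_1)}.$$
\end{lemma}

\begin{proof}
Let $u_i\in C_c^\infty(B_1,\V)$ satisfy $\|u_i\|_{L^p}\leq1$ and $[u_i]\leq\sigma$, and let $z_i\in\V$ be unit vectors. Apply Lemma~\ref{lem:shift} with $v=\sum_{i\leq j}t_iu_i$ and $z=\sum_{i>j}t_iz_i$. The integral there is a polynomial in $(t_1,\dots,t_s)$ of degree at most $s$, bounded by $C\omega(\sigma)$ on $[-\frac1s,\frac1s]^s$. Its coefficients obey the same bound, and the coefficient of $t_1\cdots t_s$ gives
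$$\Big|\int\FF(u_1,\dots,u_j,z_{j+1},\dots,z_s)\dd x\Big|\leq C\omega(\sigma).$$
Now expand each $w_i$ in an orthonormal basis of $\V$. Each resulting term is of the above form, with $u_1=gv_1$ and $u_i=\eta v_i$ for $2\leq i\leq j$. Here $g$ is the product of $\varphi$ and one component of each $w_i$, and $\eta\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. We conclude by Lemma~\ref{lem:basic}(b) and multilinearity.
\end{proof}

In Lemma~\ref{lem:multi} each entry must be either weakly small or smooth. A general field has intermediate scales at which it is neither. We get around this by finding a range of scales that none of the entries uses.

\begin{lemma}\label{lem:gap}
Let $1\geq t_0\geq\dots\geq t_s>0$ and $\sigma_1\geq\dots\geq\sigma_s>0$. Suppose that
$$\|v_i\|_{L^p(B_2)}\leq1,\qquad\wn{v_1}_1\leq\sigma_s,\qquad\wn{v_i-S_{t_b}v_i}_1\leq\sigma_b$$
for $1\leq i,b\leq s$. Then, with $N\equiv s(n+l+1)$,
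$$\Big|\int\varphi\,\FF(v_1,\dots,v_s)\dd x\Big|\leq C\sum_{b=1}^st_{b-1}^{-N}\,\omega(\sigma_b).$$
\end{lemma}

\begin{proof}
For $i\geq2$ write $v_i=\sum_{c=0}^{s+1}v_i^c$, where
$$v_i^0=S_{t_0}v_i,\qquad v_i^c=S_{t_c}v_i-S_{t_{c-1}}v_i\quad(1\leq c\leq s),\qquad v_i^{s+1}=v_i-S_{t_s}v_i.$$
Consider one term $\FF(v_1,v_2^{c_2},\dots,v_s^{c_s})$ of the expansion. Some $b\in\{1,\dots,s\}$ differs from all of $c_2,\dots,c_s$. If $c_i>b$, then $\|v_i^{c_i}\|_{L^p(B_1)}\leq2$ and $\wn{v_i^{c_i}}_1\leq2\sigma_b$, and $v_1$ satisfies the same bounds. If $c_i<b$, then $\|v_i^{c_i}\|_{C^{l+1}(B_1)}\leq Ct_{b-1}^{-(n+l+1)}$. Now apply Lemma~\ref{lem:multi}.
\end{proof}

\begin{cor}\label{cor:W}
Assume $\omega(0+)=0$. Let $v_j$ be smooth, with $v_j\w v$ in $L^p_\loc$ and $\A v_j\to\A v$ in $W^{-l,r}_\loc$, where $v$ need not be smooth. Then $F(v_j)$ converges in $\mathscr D'$ to a limit that depends only on $v$. In particular, property \ref{it:W} of Theorem~\ref{thm:A} holds.
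\end{cor}

\begin{proof}
By a partition of unity it suffices to test against $\varphi$, and we may assume $\|v_j\|_{L^p(B_2)}\leq\frac12$. By Lemma~\ref{lem:basic}(c) and the precompactness of $(\A v_j)$ in $W^{-l,r}(B_2)$,
$$\lim_{j,k\to\infty}\wn{v_j-v_k}_1=0,\qquad\lim_{t\to0}\,\sup_j\wn{v_j-S_tv_j}_1=0.$$
Let $\e>0$ and $t_0=1$. For $b=1,\dots,s$ in turn, choose $\sigma_b$ with $t_{b-1}^{-N}\omega(\sigma_b)\leq\e$, and then $t_b$ with $\sup_j\wn{v_j-S_{t_b}v_j}_1\leq\sigma_b/2$, keeping both sequences decreasing. Lemma~\ref{lem:gap}, with first entry $v_j-v_k$, gives $|\int\varphi(F(v_j)-F(v_k))|\leq C\e$ for large $j,k$. So the limit exists. Interlacing two sequences shows that it depends only on $v$. If $v$ is smooth, one of the two can be the constant sequence.
\end{proof}

\section{Self-improvement and Hardy space estimates}\label{sec:hardy}

The assumption $p<s$ enters through the following scaling argument.

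\begin{lemma}\label{lem:power}
If $p<s$ and $\omega(1)<\infty$, then there is $\e>0$ such that
\begin{equation}\label{eq:power}
\omega(\sigma)\leq C\sigma^\e\qquad\text{for }0<\sigma\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a competitor for $\omega(\sigma)$ and define $\delta\leq1$ by $\delta^{n/p-n/r}=\sigma$. Then $\delta^{-n/p}v(\cdot/\delta)$ is a competitor for $\omega(1)$. Hence $|\int F(v)|\leq\omega(1)\,\delta^{n(s/p-1)}$.
\end{proof}

As in \cite{CLMS}, a Hardy estimate at the exponent $p$ follows from a local estimate at a smaller exponent. In the classical examples the latter comes from the Poincar\'e--Sobolev inequality for a potential. We obtain it from \eqref{eq:power} alone.

\begin{prop}\label{prop:improve}
Assume \eqref{eq:power}. There are $p_0\in(1,p)$ and $\nu\in(0,1)$ such that, for every smooth $v$,
\begin{equation}\label{eq:improve}
\Big|\int\varphi F(v)\dd x\Big|\leq C\|v\|^s_{L^{p_0}(B_3)}+C\big(\|v\|_{L^p(B_3)}+\tau\big)^{s-\nu}\tau^\nu,
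\end{equation}
where $\tau\equiv\|\A v\|_{W^{-l,r}(B_3)}$.
\end{prop}

\begin{proof}
\textbf{Step 1:} There is $\kappa\in(0,1]$ with the following property. Let $0<\sigma\leq K$ and suppose that
$$\|v_i\|_{L^p(B_2)}\leq K,\quad\|\A v_i\|_{W^{-l,r}(B_2)}\leq\sigma\quad\text{for all }i,\qquad\|v_1\|_{W^{-1,r}(B_2)}\leq\sigma.$$
Then
\begin{equation}\label{eq:holder}
\Big|\int\varphi\,\FF(v_1,\dots,v_s)\dd x\Big|\leq CK^{s-\kappa}\sigma^\kappa.
\end{equation}
To prove this we may take $K=1$. Fix $L\geq1$ with $L\gamma\e\geq N+1$. Let $t_b=t_0^{L^b}$, where $t_0\leq1$ is determined by $t_s^\gamma=\sigma$. By Lemma~\ref{lem:basic}(c), the hypotheses of Lemma~\ref{lem:gap} hold with $\sigma_b=Ct_b^\gamma$. Moreover
$$t_{b-1}^{-N}\omega(\sigma_b)\leq Ct_{b-1}^{L\gamma\e-N}\leq Ct_0=C\sigma^{1/(\gamma L^s)},$$
which gives \eqref{eq:holder}.

\textbf{Step 2:} Choose $p_0\in(1,p)$ so close to $p$ that $\delta\equiv\frac n{p_0}-\frac np$ satisfies $s\delta<\gamma\kappa$. Then $\gamma_{p_0}=\gamma-\delta>0$. By homogeneity we may assume $\|v\|_{L^p(B_3)}+\tau=1$. For $k\geq0$ put
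$$v^k\equiv S_{2^{-k}}v,\qquad K_k\equiv\min\big\{1,\,2^{k\delta}\|v\|_{L^{p_0}(B_3)}\big\}.$$
We use Young's inequality and Lemma~\ref{lem:basic}(c), each with both exponents $p$ and $p_0$, to get
$$\|v^k\|_{L^p(B_2)}+\|v^{k+1}\|_{L^p(B_2)}\leq CK_k,\qquad\|v^{k+1}-v^k\|_{W^{-1,r}(B_2)}\leq C2^{-k\gamma}K_k.$$
Also $\|\A v^k\|_{W^{-l,r}(B_2)}\leq\tau$ for all $k$. Hence \eqref{eq:holder}, with first entry $v^{k+1}-v^k$, yields
\begin{align*}
\Big|\int\varphi\big(F(v^{k+1})-F(v^k)\big)\Big|&\leq C(K_k+\tau)^{s-\kappa}(2^{-k\gamma}K_k+\tau)^\kappa\\
&\leq C2^{-k(\gamma\kappa-s\delta)}\|v\|^s_{L^{p_0}(B_3)}+C\tau^\kappa.
\end{align*}
For the second inequality, distinguish whether or not $\tau\leq2^{-k\gamma}K_k$. In the same way, for any integer $J\geq0$,
$$\Big|\int\varphi\big(F(v)-F(v^J)\big)\Big|\leq C(2^{-J\gamma}+\tau)^\kappa.$$
Finally $|\int\varphi F(v^0)|\leq C\|v\|^s_{L^{p_0}(B_3)}$. Summing over $k<J$, we obtain
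$$\Big|\int\varphi F(v)\Big|\leq C\|v\|^s_{L^{p_0}(B_3)}+C(J+1)\tau^\kappa+C2^{-J\gamma\kappa}.$$
If $\tau=0$, let $J\to\infty$. Otherwise take the least $J$ with $2^{-J\gamma}\leq\tau$. This proves \eqref{eq:improve} with $\nu=\kappa/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\ref{it:W} $\Rightarrow$ \ref{it:I}: If \ref{it:I} fails, then by homogeneity there are $v_j\in C_c^\infty(B_1,\V)$ with $\|v_j\|_{L^p}+[v_j]\to0$ and $|\int F(v_j)|=1$. This contradicts \ref{it:W}.

\ref{it:H} $\Rightarrow$ \ref{it:I}: Apply \ref{it:H} to $v(8\,\cdot)$ and use \eqref{eq:lower} with $\delta=\frac18$.

Now assume \ref{it:I}, so that $\omega(1)<\infty$. Then \eqref{eq:power} holds by Lemma~\ref{lem:power}. Lemma~\ref{lem:shift} shows that $F$ is a polynomial, and Corollary~\ref{cor:W} gives \ref{it:W}.

Let $v$ be smooth, with $\A v=\sum_{|\alpha|=l}\partial^\alpha f_\alpha$ and $f\in L^r$. The pair $v(x+t\,\cdot)$, $f(x+t\,\cdot)$ satisfies the same equation, so \eqref{eq:improve} gives
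\begin{equation}\label{eq:pointwise}
F(v)^*\leq C(M_{p_0}v)^s+C(M_pv+M_rf)^{s-\nu}(M_rf)^\nu.
\end{equation}
If $v\in L^q$ is $\A$-free and $q>p_0$, then $F(v)$ is a tempered distribution, by \eqref{eq:improve} applied to the translates of $v$. Taking $f=0$ and using \eqref{eq:max} we obtain \eqref{eq:global}.

If $v\in C_c^\infty(B_1,\V)$, we take $f$ from \eqref{eq:f} and note that $F(v)^*_\loc$ vanishes outside $B_2$. Fix $b\in(p,r)$ and define $a<p$ by $\frac{s-\nu}a+\frac\nu b=\frac sp$. By \eqref{eq:pointwise}, H\"older's inequality and \eqref{eq:max},
$$\|F(v)\|_{h^{p/s}}\leq C\|M_{p_0}v\|_{L^p}^s+C\|M_pv+M_rf\|_{L^a(B_2)}^{s-\nu}\|M_rf\|^\nu_{L^b(B_2)}\leq C\big(\|v\|_{L^p}+[v]\big)^s.$$
This is \ref{it:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show that both properties are equivalent to $\omega(0+)=0$.

Let $\sigma_j\to0$, let $v_j$ be a competitor for $\omega(\sigma_j)$, and define
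$$w_j\equiv\tfrac12\delta_j^{-n/s}v_j(\cdot/\delta_j),\qquad\text{where }\delta_j^{n/s-n/r}=\sqrt{\sigma_j}.$$
Then $\|w_j\|_{L^s}\leq\frac12$, $[w_j]\to0$, and $w_j\w0$ in $L^s$. The numbers $I_j\equiv|\int F(w_j)|=2^{-s}|\int F(v_j)|$ are bounded by a constant $C_0$. If \ref{it:W} holds, then $I_j\to0$. If \eqref{eq:log} holds, we take $\lambda=C_0\delta_j^{-n}$ and integrate \eqref{eq:lower} over $\delta_j<|x|<\frac18$. This gives $I_j\log\frac1{8\delta_j}=o(\log\frac1{\delta_j})$, so again $I_j\to0$. In both cases $\omega(0+)=0$.

Conversely, let $\omega(0+)=0$. Then \ref{it:W} holds by Corollary~\ref{cor:W}. Given $\e>0$, choose $\sigma$ with $\omega(\sigma)\leq\e$. For every smooth $v$,
$$\Big|\int\varphi F(v)\Big|\leq C\e\|v\|^s_{L^s(B_1)}+C\sigma^{-s}\wn{v}_1^s.$$
Indeed, this follows from Lemma~\ref{lem:multi} if $\wn{v}_1\leq\sigma\|v\|_{L^s(B_1)}$, and from $|F(z)|\leq C|z|^s$ otherwise. Fix $q\in(1,s)$ with $\gamma_q>0$. For $v$ as in the theorem and $f$ as in \eqref{eq:f}, rescaling gives
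$$F(v)^*_\loc\leq\big(C\e M(|v|^s)+C_\e(M_qv+M_rf)^s\big)1_{B_2}.$$
The second term has integral at most $C_\e$, by \eqref{eq:max}. For the first we use $|\{M(|v|^s)>t\}|\leq C/t$. Altogether $\int\min\{F(v)^*_\loc,\lambda\}\leq C\e\log\lambda+C_\e$ for $\lambda\geq1$, and \eqref{eq:log} follows.
\end{proof}

We now exhibit quantities to which Theorem~\ref{thm:A} applies. The use of the \L ojasiewicz inequality in the third case is taken from \cite{LMZW}.

\begin{prop}\label{prop:ex}
Let $1<p<s<r<\infty$. The integral estimate in Theorem~\ref{thm:A}\ref{it:I} holds in each of the following cases:
\begin{enumerate}
\item $\A$ has constant rank, $F$ is a null Lagrangian, and $\frac{s-1}p+\frac1r\leq1$;
\item $\V=\R^n$, $\A v=(\partial_jv_i)_{i\neq j}$, $F(v)=v_1\cdots v_s$ with $s\leq n$, and $\frac{s-1}p+\frac1r\leq1$;
\item $\A$ is arbitrary, $F$ is a quadratic form vanishing on $\Lambda$, and $p$ is sufficiently close to $2$, depending on $\A$, $F$ and $r$.
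\end{enumerate}
\end{prop}

\begin{proof}
Let $a(\xi)\equiv\A(\xi/|\xi|)$. By \eqref{eq:f} and the Mihlin multiplier theorem, $\|a(D)v\|_{L^r}\leq C[v]$.

In the first two cases there are $0$-homogeneous multipliers $P$ and $P'$, smooth away from the origin, with
$$I-P=P'a,\qquad\int F(P(D)v)\dd x=0.$$
In (a), $P(\xi)$ is the orthogonal projection onto $\ker\A(\xi)$. The integral vanishes because $C^\infty_{c,\A}$ is dense in the space of $\A$-free fields in $L^s$ \cite[\S3.3]{GR}. In (b), $P=\operatorname{diag}(\chi_i)$, where $\chi_i$ is even, equals $1$ near the $i$-th axis, and is supported in a narrow double cone around it. The integral vanishes because non-zero vectors taken from distinct cones cannot sum to zero.

Define $t\in[p,r]$ by $\frac{s-1}p+\frac1t=1$. Then
$$\Big|\int F(v)\Big|\leq C\|v\|_{L^p}^{s-1}\|v-P(D)v\|_{L^t}\leq C\|v\|_{L^p}^{s-1}\big(\|v\|_{L^p}+[v]\big).$$

In (c), write $F(z)=\langle Qz,z\rangle$ with $Q$ symmetric. Then $\langle Qy,z\rangle=0$ whenever $y,z\in\ker a(\xi)$. If a continuous semialgebraic function on a compact semialgebraic set vanishes on the zero set of another one, it is bounded by a multiple of a positive power of the modulus of the latter \cite[Corollary 2.6.7]{BCR}. So for some $\beta>0$,
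$$|\langle Qy,z\rangle|\leq C\big(|a(\xi)y|+|a(\xi)z|\big)^\beta\qquad\text{for }|y|,|z|\leq1.$$
Put $\pi_0=I$ and $\pi_j=(I+4^ja^Ta)^{-1}$ for $j\geq1$, and let $T_j=(\pi_j+\pi_{j+1})Q(\pi_j-\pi_{j+1})$. Since $|\pi_j|\leq1$ and $|a\pi_j|\leq C2^{-j}$, we have $|T_j|+|\pi_jQ\pi_j|\leq C2^{-j\beta}$. Telescoping the numbers $\int F(\pi_j(D)v)$ and using Plancherel's theorem, we find
$$\int F(v)=\sum_{j\geq0}\int\langle T_j(D)v,v\rangle.$$
As $I-\pi_j=4^j\pi_ja^Ta$ for $j\geq1$, we can write $T_j=T_j'a$. The Mihlin norms of $T_j$ and $T_j'$ are at most $C2^{cj}$ for some $c$. Therefore
$$\|T_j(D)v\|_{L^r}\leq C2^{cj}[v],\qquad\|T_j(D)v\|_{L^p}\leq C2^{-j\beta/2}\|v\|_{L^p},$$
where the second bound holds for $p$ near $2$, by interpolation with $L^2$. Write $\frac1{p'}=\frac{1-\theta}p+\frac\theta r$, so that $\theta\downarrow0$ as $p\uparrow2$. For $p$ near $2$, H\"older's inequality gives $\sum_j\|T_j(D)v\|_{L^{p'}}\leq C(\|v\|_{L^p}+[v])$, and the estimate follows.
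\end{proof}

\begin{remark}
Neither \eqref{eq:span} nor the strict inequality $\frac1p-\frac1r<\frac1n$ can be dropped from Theorem~\ref{thm:A}.

For the first, take $\A(v_1,v_2)=\D v_1$ and $F=v_1v_2^2$, with $\frac2p+\frac1r\leq1$. Then $\|F(v)\|_{L^1}\leq C[v]\|v\|_{L^p}^2$ for $v$ supported in $B_1$. Since $p/s<1$, this gives \ref{it:H}, by \eqref{eq:max}. The fields $(1,\sin jx_1)$ violate \ref{it:W}.

For the second, take the Jacobian determinant with $p=\frac{n^2}{n+1}$ and $r=n^2$, so that $\frac1p-\frac1r=\frac1n$. Then \ref{it:I} holds by Proposition~\ref{prop:ex}, while \ref{it:W} fails by Theorem~\ref{thm:C}, since $m=1$.
\end{remark}

\section{The critical exponent for constant rank operators}\label{sec:CR}

From now on $\A$ has constant rank and $F$ is a polynomial. By \cite{Raita} there is a homogeneous operator $\B$, of some order $k$ and acting on fields with values in a space $\mathbb U$, such that
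$$\operatorname{im}\B(\xi)=\ker\A(\xi)\qquad\text{for }\xi\neq0.$$
The pseudo-inverse $\B^\dagger(\xi)$ is smooth and $(-k)$-homogeneous away from the origin. Define the \textbf{symbol} of $F$, a polynomial with values in the $s$-linear forms on $\mathbb U$, by
$$\Sigma(\xi_1,\dots,\xi_s)[u_1,\dots,u_s]\equiv\FF\big(\B(\xi_1)u_1,\dots,\B(\xi_s)u_s\big).$$
It is non-zero by \eqref{eq:span}. The next lemma is a version of the correspondence between moments and symbols in \cite{GNNS}, see also \cite{Olver}.

\begin{lemma}\label{lem:m}
The order of cancellation $m$ is the largest integer such that all derivatives of $\Sigma$ of order less than $m$ vanish on $Z\equiv\{\xi_1+\dots+\xi_s=0\}$. In particular $m\leq k$. Moreover:
\begin{enumerate}
\item $\int x^\alpha F(v)=0$ for $|\alpha|<m$ and every $\A$-free Schwartz field $v$;
\item for every $L$ there is $w\in C^\infty_{c,\A}$ whose moments of order less than $2L$ vanish and such that $\int x^\alpha F(w)\neq0$ for some $|\alpha|=m$.
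\end{enumerate}
\end{lemma}

\begin{proof}
Define $m$ through $\Sigma$. It suffices to prove (a) and (b) for this number. The $\xi_1$-directions are complementary to $Z$, so only derivatives in $\xi_1$ matter. As $\Sigma$ has degree $k$ in $\xi_1$, we have $m\leq k$.

For Schwartz fields $v_i$, the moment $\int x^\alpha\FF(v_1,\dots,v_s)$ is a non-zero multiple of
\begin{equation}\label{eq:moment}
\int_Z\partial_{\xi_1}^\alpha\FF\big(\hat v_1(\xi_1),\dots,\hat v_s(\xi_s)\big).
\end{equation}
If the $v_i$ are $\A$-free, then $\hat v_i=\B\B^\dagger\hat v_i$ away from the origin. So for $|\alpha|<m$ the integrand vanishes almost everywhere on $Z$. This proves (a).

Choose $|\alpha|=m$ such that $\partial^\alpha_{\xi_1}\Sigma$ does not vanish identically on $Z$. For $v_i=\B\Delta^Lu_i$, the integrand in \eqref{eq:moment} is a non-zero multiple of
$$(\partial_{\xi_1}^\alpha\Sigma)[\hat u_1(\xi_1),\dots,\hat u_s(\xi_s)]\prod_i|\xi_i|^{2L}.$$
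The integral is non-zero if the $\hat u_i$ are suitable bumps. By density and multilinearity it is non-zero for some real $u_i\in C_c^\infty$. By polarization, a linear combination $w$ of the $v_i$ satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\textbf{Step 1:} Let $p\leq p_*$, that is, $n(\frac sp-1)\geq m$. Take $w$ and $\alpha$ from Lemma~\ref{lem:m}(b) with $2L>n/p$. Then $w\in\HH^p$. On the other hand $F(w)\notin\HH^{p/s}$, because test functions in this space have vanishing moments up to order $n(\frac sp-1)$ \cite[III.5.4]{Stein}. So (ii) and (iii) fail.

The fields $w_j=j^{n/p}w(j\,\cdot)$ are bounded in $\HH^p$ and tend to zero in $\mathscr D'$. If a test function $\varphi$ equals $x^\alpha$ near the origin, then for large $j$
$$\int\varphi F(w_j)=j^{n(s/p-1)-m}\int x^\alpha F(w).$$
This does not tend to zero, so (i) fails. It remains to treat $m\geq1$ and $p\geq p_*$.

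\textbf{Step 2:} Let $v\in C^\infty_{c,\A}$ and $v^j\equiv\Phi_{2^{-j}}*v$, where $\hat\Phi\in C_c^\infty$ is real, even, and equal to $1$ near the origin. Applying the multiplier $\B^\dagger$ to $v^j-v^{j-1}$, we write $v^j-v^{j-1}=\B u_j$ with $u_j$ a Schwartz field. The functions $2^{jk}u_j$, $2^{-ji}\D^iv^j$ and $2^{-ji}\D^iv^{j-1}$, for $0\leq i\leq k$, have the form $\Psi_{2^{-j}}*v$. Here $\Psi$ belongs to a finite family of matrix-valued Schwartz functions that does not depend on $j$. Set
$$g_j\equiv\max_\Psi|\Psi_{2^{-j}}*v|,\qquad\mathcal Nv(x)\equiv\max_\Psi\sup_{t>0,\,|y-x|\leq t}|\Psi_t*v(y)|.$$
The maximal characterization of $\HH^p$ \cite[III.1]{Stein} gives $\|\mathcal Nv\|_{L^p}\leq C\|v\|_{\HH^p}$.

Let $w$ be an $\A$-free Schwartz field and $P$ a polynomial of degree less than $m$. Differentiating the identity $\int PF(w+t\B u)=0$ at $t=0$, for $u\in C_c^\infty$, we get $\B^*(P\,\D F(w))=0$. Hence
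$$F(v^j)-F(v^{j-1})=\langle\B u_j,z_j\rangle,\qquad z_j\equiv\int_0^1\D F\big(tv^j+(1-t)v^{j-1}\big)\dd t,$$
where $\B^*(Pz_j)=0$ for all such $P$. Let $\varphi\in C_c^\infty(B_1)$. Subtracting from $\varphi$ its Taylor polynomial of degree $m-1$ at a given point, we see that for $j\geq1$
$$|\B^*(\varphi z_j)|\leq C_\varphi\sum_{i\leq k-m}|\D^iz_j|\leq C_\varphi2^{j(k-m)}g_j^{s-1}.$$
An integration by parts now gives
\begin{equation}\label{eq:LP}
\Big|\int\varphi\big(F(v^j)-F(v^{j-1})\big)\Big|\leq C_\varphi2^{-jm}\int_{B_1}g_j^s,\qquad\Big|\int\varphi F(v^0)\Big|\leq C_\varphi\int_{B_1}g_0^s.
\end{equation}
Since $g_j(y)\leq\mathcal Nv(x)$ whenever $|x-y|\leq2^{-j}$, we also have, for $j\geq0$ and any $q>0$,
\begin{equation}\label{eq:g}
g_j\leq\min\big\{\mathcal Nv,\ C2^{jn/q}\|\mathcal Nv\|_{L^q(B_2)}\big\}\qquad\text{on }B_1.
\end{equation}

\textbf{Step 3:} Because $ns/p_*=n+m$, for all $T\geq0$ we have
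$$\sum_{j\in\mathbb Z}2^{-jm}\min\{T,2^{jn/p_*}\}^s\leq CT^{p_*}.$$
Indeed, the series is geometric on either side of the point where $2^{jn/p_*}=T$. Summing \eqref{eq:LP} and using \eqref{eq:g} with $q=p_*$, we get $|\int\varphi F(v)|\leq C_\varphi\|\mathcal Nv\|^s_{L^{p_*}(B_2)}$. The operator $\mathcal N$ commutes with translations and dilations, so
$$F(v)^*\leq C\big(M_{p_*}\mathcal Nv\big)^s.$$
The maximal theorem gives (iii), and hence (ii), for $p>p_*$. It also gives the weak type estimate at $p=p_*$.

Finally, let $p_*<p\leq s$, so that $\e\equiv m-n(\frac sp-1)>0$. By \eqref{eq:g} with $q=p$, we have $\int_{B_1}g_j^s\leq C2^{jn(s/p-1)}\|v\|^s_{\HH^p}$. Therefore
$$\Big|\int\varphi\big(F(v)-F(\Phi_{2^{-J}}*v)\big)\Big|\leq C_\varphi2^{-J\e}\|v\|^s_{\HH^p}.$$
Let $v_j\to v$ be as in (i). Then $v\in\HH^p$ by Fatou's lemma, and the convergence holds in $\mathscr S'$. For fixed $J$, $\Phi_{2^{-J}}*v_j\to\Phi_{2^{-J}}*v$ pointwise and boundedly. Letting $j\to\infty$ and then $J\to\infty$ proves (i).
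\end{proof}

\section{The degree of a null Lagrangian}\label{sec:deg}

In this section $m\geq1$. As in the work of \textsc{Ball}--\textsc{Currie}--\textsc{Olver} \cite{BCO} and \textsc{Olver} \cite{Olver}, we start from the fact that the symbol has determinantal factors. We then count how many dimensions of $\V$ such a factor requires. Two classical results are used.
\begin{itemize}[itemsep=0pt]
\item An irreducible real polynomial that changes sign divides every polynomial vanishing on its real zero set \cite[Theorem 4.5.1]{BCR}.
\item Let $R_j$ be the space of forms of degree $j$ in a given set of variables. Among the subspaces $G\subset R_e$ of a given dimension, $\dim(GR_j)$ is smallest when $G$ is spanned by the lexicographically first monomials. This is a form of Macaulay's theorem \cite[\S6.3]{HH}.
\end{itemize}

The set on which $\Sigma$ vanishes to order at least $m$ is closed and contains $Z$. It is invariant under multiplying each $\xi_i$ by its own non-zero scalar. Hence it contains all linearly dependent tuples. It follows that $s\leq n$, and that $\Sigma(\bar\xi_1,\dots,\bar\xi_s)[u_1,\dots,u_s]\neq0$ for some independent $\bar\xi_i$ and some $u_i\in\mathbb U$.

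Identify $\Pi\equiv\operatorname{span}\{\bar\xi_i\}$ with $\R^s$ and let $u\colon\Pi\to\mathbb U$ be linear with $u(\bar\xi_i)=u_i$. On $\Pi$ we define
$$\lambda(\xi)\equiv\B(\xi)u(\xi),\qquad f(\xi_1,\dots,\xi_s)\equiv\FF\big(\lambda(\xi_1),\dots,\lambda(\xi_s)\big),\qquad E\equiv\{\langle z,\lambda(\cdot)\rangle:z\in\V\}.$$
Then $\dim E\leq\dim\V$, and $f$ is a non-zero symmetric polynomial. Write
$$f=\det(\xi_1,\dots,\xi_s)^\nu g,\qquad\text{where $\det$ does not divide }g.$$
By the first result above, $g$ is non-zero at some dependent tuple, and hence at some tuple of rank $s-1$. There $f$ vanishes to order exactly $\nu$, so $\nu\geq m$.

Call a hyperplane $H\subset\Pi$ \textbf{good} if $g$ does not vanish identically on $H^s$. Good hyperplanes form a non-empty Zariski open set. Given a good $H$, let $R_j$ be the space of forms of degree $j$ on $H$, and set
$$G\equiv\operatorname{span}\{g(\cdot,\eta_2,\dots,\eta_s)|_H:\eta_i\in H\}\neq\{0\}.$$

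\begin{lemma}\label{lem:count}
For every good $H$ we have $\dim E\geq\sum_{j=0}^\nu\dim(GR_j)$, and in case of equality $E|_H=GR_\nu$. Moreover,
$$\dim E\geq\binom{s+\nu-1}{\nu}\quad\text{if $\nu$ is even},\qquad\dim E>\binom{s+\nu}{\nu+1}\quad\text{if $\nu$ is odd}.$$
\end{lemma}

\begin{proof}
Use coordinates $\xi=(y,t)\in\R^{s-1}\times\R$ in which $H=\{t=0\}$. Let $E_i$ be the space of coefficients of $t^i$ of those elements of $E$ that are divisible by $t^i$. Then $\dim E=\sum_i\dim E_i$ and $E_0=E|_H$.

Fix a basis $\eta_2,\dots,\eta_s$ of $H$, and for $a\in\R^{s-1}$ put $\eta_i^a=(\eta_i,a\cdot\eta_i)$. The space $E$ contains
$$f(\xi,\eta_2^a,\dots,\eta_s^a)=c\,(t-a\cdot y)^\nu g(\xi,\eta_2^a,\dots,\eta_s^a),$$
where $c\neq0$ does not depend on $a$. So it contains all derivatives of this expression in $a$. For $|\beta|=j\leq\nu$, the derivative $\partial_a^\beta$ at $a=0$ is
$$c'\,t^{\nu-j}y^\beta g(y,\eta_2,\dots,\eta_s)+O(t^{\nu-j+1}),\qquad c'\neq0.$$
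Bases are dense in $H^{s-1}$, so $GR_j\subset E_{\nu-j}$. This proves the first statement. Since $\sum_{j\leq\nu}\dim R_j=\binom{s+\nu-1}\nu$, it also proves the bound for even $\nu$.

If $\nu$ is odd, then $g$ is antisymmetric. Thus $g|_{H^s}$ is a non-zero element of $\bigwedge^sG$, and $\dim G\geq s$. The elements of $G$ are forms of a fixed degree $e$ in $s-1$ variables, so this forces $s\geq3$ and $e\geq2$. The first $s$ monomials of degree $e$ are
$$y_1^{e-1}y_1,\ \dots,\ y_1^{e-1}y_{s-1},\ y_1^{e-2}y_2^2.$$
Their multiples of degree $e+j$ include $y_1^{e-1}R_{j+1}$ and $y_1^{e-2}y_2^{j+2}$. By Macaulay's theorem, $\dim(GR_j)\geq\dim R_{j+1}+1$. Summing over $j$ gives $\dim E\geq\binom{s+\nu}{\nu+1}+\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
\textbf{Step 1: lower bounds.} We have seen that $s\leq n$. The number $\binom{s+i-1}i$ is strictly increasing in $i$, and whichever of $\nu$, $\nu+1$ is even is at least $\mu\geq2$. So Lemma~\ref{lem:count} gives
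$$d\geq\dim E\geq\binom{s+\mu-1}\mu\geq\frac{s(s+1)}2.$$

\textbf{Step 2: the case of equality.} Let $s\geq3$ and $d=\frac{s(s+1)}2$. By Lemma~\ref{lem:count}, $\nu=2$ and $\dim E=d$. Moreover, for every good $H$ the space $G$ is spanned by a single form $g_0$, and $E|_H=g_0R_2$.

Write $\lambda=h\lambda_0$, where $h$ is a scalar form and the components of $\lambda_0$ have no common factor. Their common zero set in $\mathbb C^s$ has dimension at most $s-2$. If their restrictions to $H$ have a common factor, then the complexification of $H$ contains a component of this set of dimension $s-2\geq1$. There are finitely many such components. So we can choose a good $H$ on which the components of $\lambda_0$ have no common factor. Then both $h|_H$ and $g_0$ are greatest common divisors of $E|_H$, and so $\lambda_0$ has degree two.

Thus $\lambda_0(\xi)=T(\xi\otimes\xi)$ for a linear map $T\colon\R^{s\times s}_{\mathrm{sym}}\to\V$. It is onto because $\dim E=d$, and so it is an isomorphism. The non-zero polynomial
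$$\FF\big(\lambda_0(\xi_1),\dots,\lambda_0(\xi_s)\big)=f\Big/\prod_ih(\xi_i)$$
is quadratic in each $\xi_i$ and divisible by $\det^2$. Hence it is a constant multiple of $\det^2$. Since $\det(\sum_it_i\,\xi_i\otimes\xi_i)=t_1\cdots t_s\det(\xi_1,\dots,\xi_s)^2$, we conclude that $F\circ T=c\det$ with $c\neq0$.

Null Lagrangians are affine along $\Lambda$ \cite[\S5]{GR}. If $TX\in\Lambda$, then $t\mapsto\det(I+tX)$ is therefore affine, and so the symmetric matrix $X$ has rank at most one. A subspace consisting of such matrices has dimension at most one. By the constant rank assumption, there is thus a continuous map $\psi\colon\mathbb S^{n-1}\to\R\mathrm P^{s-1}$ with
$$\ker\A(\xi)=T\big(\R\,\psi(\xi)\otimes\psi(\xi)\big).$$
On $\mathbb S^{n-1}\cap\Pi$ we have $\psi(\xi)=\R\xi$ wherever $h\neq0$, and hence everywhere. If $n>s$, this subsphere is contractible in $\mathbb S^{n-1}$, so the double cover $\mathbb S^{s-1}\to\R\mathrm P^{s-1}$ is null-homotopic. Lifting the homotopy would contract $\mathbb S^{s-1}$, which is impossible. Hence $n=s$. This proves the description of the extremal case, as well as the strict inequality for $3\leq s<n$.

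\textbf{Step 3: examples.} Let $b\colon\R^n\to\V$ be a homogeneous polynomial map with linearly independent components that vanishes only at the origin. The operator with symbol $\A(\xi)=|b(\xi)|^2I-b(\xi)\otimes b(\xi)$ has constant rank, satisfies \eqref{eq:span}, and has the potential $\B=b$. We compute $m$ by Lemma~\ref{lem:m}.

For $s=n$ and even $\mu\geq2$, let $\V$ be the space of symmetric $\mu$-tensors, of dimension $\binom{s+\mu-1}\mu$, and let $b(\xi)=\xi^{\otimes\mu}$. The formula
$$\FF(\xi_1^{\otimes\mu},\dots,\xi_s^{\otimes\mu})=\det(\xi_1,\dots,\xi_s)^\mu$$
defines a symmetric $s$-linear form with $m=\mu$. This is one of the hyperjacobians of \cite{Olver}; for $\mu=2$ it is a multiple of the Hessian determinant.

For $s<n$, take $b(\xi)=(\xi'\otimes\xi',|\xi|^2)$, where $\xi'$ consists of the first $s$ coordinates of $\xi$. Let $F$ be the determinant of the first block. Then $m=2$ and $d=\frac{s(s+1)}2+1$.

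For $s=2$ and any $n$, take $b(\xi)=(\xi_1^4,\,\xi_1^2|\xi|^2,\,|\xi|^4)$, where now $\xi_1$ is the first coordinate of $\xi$, and $F(z)=z_1z_3-z_2^2$. Then $d=3$ and $\Sigma(\xi,-\xi)=F(b(\xi))=0$, so $m\geq1$.

All larger values of $d$ are obtained by adding unconstrained components on which $F$ does not depend.
\end{proof}

\end{document}
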